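\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Sreg}{S_{\mathrm{reg}}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{ch}
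\DeclareMathOperator{\td}{td}

\begin{document}

\title[ACM bundles from a matrix of linear forms]{ACM bundles on cubic fourfolds with a plane, from a matrix of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Arithmetically Cohen--Macaulay bundles, cubic fourfolds, syzygies}
\subjclass[2020]{14J60, 14J70, 13C14}

\begin{abstract}
Lahoz, Macr\`i and Stellari realized the K3 surface of a cubic fourfold containing a plane as a moduli space of Gieseker stable ACM bundles of rank four.
We give a short proof of their theorem, without derived categories, by writing each bundle as the kernel of a $2\times 6$ matrix of linear forms.
The proof also shows that the bundles are slope stable.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y\subset\PP^5$ be a smooth cubic fourfold and let $P\subset Y$ be a plane.
Each three-dimensional linear space through $P$ cuts $Y$ along $P$ and a residual quadric surface.
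These quadrics are parametrized by a projective plane, and the singular ones by a sextic curve $C$ in it.
The double plane $S$ branched along $C$ is a K3 surface, possibly with nodes, and its smooth points correspond to the rulings of the irreducible residual quadrics.

Kuznetsov \cite{Kuz} identified a component of the derived category of $Y$ with the derived category of modules over a sheaf of Clifford algebras attached to these quadrics.
Lahoz, Macr\`i and Stellari \cite{LMS} followed the smooth points of $S$ through this equivalence, and found that they give stable vector bundles on $Y$.
The purpose of this paper is to obtain their theorem directly from the equations of the quadrics.

\subsection*{The result}

A vector bundle $M$ on $Y$ is \emph{arithmetically Cohen--Macaulay} (ACM) when $H^i(Y,M(m))=0$ for $1\leq i\leq 3$ and every $m\in\ZZ$.
Write $H$ for the hyperplane class, $l$ for the class of a line, and $\Sreg$ for the smooth locus of $S$.

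\begin{thmInt}\label{thm:main}
For every smooth cubic fourfold $Y$ and every plane $P\subset Y$, the surface $\Sreg$ is isomorphic to an open subset of an irreducible component of the moduli space of Gieseker stable ACM bundles on $Y$ with Chern character
\[
\mathbf{v}=\left(4,-2H,-P,l,\tfrac14\right).
\]
The bundles in this open subset are slope stable.
\end{thmInt}

The first assertion is the main theorem of \cite{LMS}, and the second comes out of our proof.

Here is the construction.
A point $x\in\Sreg$ is a ruling of a quadric $Q$.
Choose linear forms such that $Q=\{h_1=h_2=ad-bc=0\}$ and the line $\{h_1=h_2=a=b=0\}$ belongs to the ruling.
The bundle $M_x$ is the kernel of
\[
\varphi=\begin{pmatrix}h_1&0&h_2&0&a&b\\0&h_1&0&h_2&c&d\end{pmatrix}\colon\O_Y^{\oplus 6}\lra\O_Y(1)^{\oplus 2}.
\]
It is ACM by the depth lemma, and it determines $x$ because it determines $\varphi$.
For stability, the point is that \emph{no quadric hypersurface contains $Y$}.
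A destabilizing subsheaf would have linear Pl\"ucker coordinates.
The Pl\"ucker relations would then hold on all of $\PP^5$, and the question becomes one of linear algebra.

\subsection*{Related works}

The only earlier proof that we know is the one in \cite{LMS}.
It uses Kuznetsov's equivalence and computes two mutations on the blow-up of $Y$ along $P$.
The ACM property is deduced from a cohomological criterion, whose verification needs two more mutations, and Gieseker stability is checked in six cases.
None of these steps is needed here.
We keep one ingredient of that proof, the determinantal equation of $Q$, which presents a spinor sheaf (see \cite{Add}, and \cite{CO} for the moduli of spinor sheaves in a quadric bundle).

The idea of taking syzygies of a sheaf supported on a subvariety of a cubic fourfold is not new.
Kuznetsov and Markushevich \cite{KM} applied it to lines.
Closest to our construction are the rank six ACM bundles attached to twisted cubics by Lahoz, Lehn, Macr\`i and Stellari \cite[Main Theorem (3)]{LLMS}, and the treatment of twisted cubics through syzygy modules by Faenzi and Kim \cite[Sect.~2.1]{FK}.
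We use a quadric surface where they use a cubic surface.

Lemma \ref{lem:ext} is an elementary substitute for Serre duality in Kuznetsov's category.
Its proof uses Eisenbud's periodicity \cite{Eis}, and is a special case of the linkage class argument of \cite{KM}.
Testing slope stability on determinants of subsheaves is a standard method (see \cite{Hop}), and the facts on Grassmannians that we combine with it are classical.

\subsection*{Plan of the paper}

Section \ref{sec:prelim} contains two general lemmas and recalls how $S$ parametrizes rulings.
In Section \ref{sec:bundles} we construct $M_x$ and read its basic properties off the matrix.
Section \ref{sec:moduli} proves stability and then Theorem \ref{thm:main}.
It ends with a comparison with the bundles of \cite{LMS}, which the proof does not use.

\subsection*{Notation}

The ground field is $\CC$, and points are closed points.
By the Lefschetz theorem, $\Pic(Y)=\ZZ H$, and we normalize the slope by $\mu(\O_Y(1))=1$.
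We write $\MM$ for the moduli scheme of Gieseker stable sheaves on $Y$ with Chern character $\mathbf{v}$.
It is quasi-projective, with tangent space $\Ext^1(M,M)$ at $[M]$ (see \cite[Thm.~4.3.4 and Cor.~4.5.2]{HL}).
The moduli space in Theorem \ref{thm:main} is the locus of ACM bundles in $\MM$.

\section{Preliminaries}\label{sec:prelim}

We collect here what we need about ACM bundles, Grassmannians and the residual quadrics.

\subsection{ACM bundles on a cubic fourfold}\label{subsec:ACM}

The homogeneous coordinate ring $R$ of $Y$ is Cohen--Macaulay of dimension $5$.
As $Y$ is smooth, the ACM bundles are exactly the sheaves associated with finitely generated graded $R$-modules of depth $5$.
This standard fact follows from the Auslander--Buchsbaum formula and the description of depth by local cohomology \cite[Thms.~1.3.3 and 3.5.7]{BH}.

\begin{lem}\label{lem:ext}
A Gieseker stable ACM bundle $M$ on $Y$ satisfies
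\[
\dim\Ext^1(M,M)\leq 2-\chi(M,M).
\]
\end{lem}

\begin{proof}
By the Auslander--Buchsbaum formula, $M$ has a resolution $0\to L_1\to L_0\to M\to 0$ on $\PP^5$ by sums of line bundles.
Since $\mathcal{T}\!or_1^{\PP^5}(M,\O_Y)\cong M(-3)$, restriction to $Y$ gives an exact sequence
\[
0\lra M(-3)\lra L_1|_Y\lra L_0|_Y\lra M\lra 0.
\]
Let $Z$ be the image of the middle map.
The groups $\Ext^1(L_1|_Y,M(-3))$ and $\Ext^2(L_0|_Y,M(-3))$ vanish because $M$ is ACM.
So both connecting maps
\[
\CC=\Hom(M(-3),M(-3))\lra\Ext^1(Z,M(-3))\lra\Ext^2(M,M(-3))
\]
are surjective.
Put $e_i=\dim\Ext^i(M,M)$.
As $\omega_Y=\O_Y(-3)$, Serre duality gives $e_2\leq 1$.
Stability gives $e_0=1$ and $e_4=\dim\Hom(M,M(-3))=0$.
Hence $\chi(M,M)=1-e_1+e_2-e_3\leq 2-e_1$.
\end{proof}

\subsection{Linear spaces in Grassmannians}\label{subsec:grass}

Let $W$ be a finite-dimensional vector space.
The cone of decomposable vectors in $\bigwedge^rW$ is cut out by quadrics, the Pl\"ucker relations.
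Two distinct $r$-dimensional subspaces of $W$ are joined by a line of the Grassmannian only if they meet in dimension $r-1$.
See \cite[Lecture 6]{Har} for both facts.
The next one is equally well known.

\begin{lem}\label{lem:span}
Let $r\geq 2$, and consider a non-empty collection of $r$-dimensional subspaces of $W$, any two of which meet in dimension at least $r-1$.
If no non-zero vector lies in all of them, then they span a subspace of dimension $r+1$.
\end{lem}

\begin{proof}
Choose two distinct members $F_1,F_2$.
Then $W'=F_1+F_2$ has dimension $r+1$, and $J=F_1\cap F_2$ has dimension $r-1>0$.
A member $F\not\subset W'$ meets $W'$ in dimension at most $r-1$, so
\[
F\cap W'=F\cap F_1=F\cap F_2=J.
\]
By assumption some member $F_3$ does not contain $J$, and it must therefore lie in $W'$.
A member $F\not\subset W'$ would now meet $F_3$ in $J\cap F_3$, which has dimension at most $r-2$.
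So there is no such member.
\end{proof}

\subsection{The K3 surface and the rulings}\label{subsec:K3}

For a point $p$ of the plane $\PP^2$ of three-dimensional linear spaces through $P$, let $\Pi_p$ be the corresponding space and write $Y\cap\Pi_p=P+Q_p$.
Let $f\colon S\to\PP^2$ be the double cover branched along the discriminant sextic $C$ of the quadrics $Q_p$.
We use two standard facts about this quadric bundle.

\begin{itemize}
\item[(i)] The curve $C$ has at most nodes, and $Q_p$ has rank at least $3$ exactly when $p$ lies in $B=\PP^2\setminus\Sing(C)$.
See \cite[Prop.~1.2]{Bea} and \cite[\S1]{Voi}.
In particular, $\Sreg=f^{-1}(B)$ is a smooth irreducible surface.

\item[(ii)] Let $\F=\{(p,\ell):p\in B,\ \ell\subset Q_p\}$ be the relative variety of lines.
The Stein factorization of $\F\to B$ is
\[
\F\stackrel{\rho}{\lra}\Sreg\stackrel{f}{\lra}B,
\]
and $\rho$ is a smooth projective morphism with fibres $\PP^1$.
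See \cite[Prop.~3.3]{HVV}.
\end{itemize}

We call $\rho^{-1}(x)$ \emph{the ruling $x$}.
A smooth quadric has two rulings and a cone has one.
Distinct points of $\Sreg$ give distinct sets of lines in $\PP^5$, since the lines of the ruling $x$ span $\Pi_{f(x)}$.

\section{The bundle attached to a ruling}\label{sec:bundles}

Fix $x\in\Sreg$, and put $\Pi=\Pi_{f(x)}$ and $Q=Q_{f(x)}$.
Pick a line $\ell$ of the ruling $x$, and linear forms on $\PP^5$ with $\Pi=\{h_1=h_2=0\}$ and $\ell=\Pi\cap\{a=b=0\}$.
As $\ell\subset Q$, there are linear forms $c,d$ such that $ad-bc$ is an equation of $Q$ in $\Pi$.
Set
\[
A=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad\varphi=(\,h_1I\mid h_2I\mid A\,),\qquad W=\CC^6,
\]
where $I$ is the $2\times 2$ identity matrix.
Define $M_x$ and $G$ by the exact sequence
\begin{equation}\label{eqn:M}
0\lra M_x\lra W\otimes\O_Y\stackrel{\varphi}{\lra}\O_Y(1)^{\oplus 2}\lra G\lra 0.
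\end{equation}

\begin{prop}\label{prop:bundle}
Up to isomorphism, $M_x$ depends only on $x$.
It is an ACM bundle with $\ch(M_x)=\mathbf{v}$ and $\chi(M_x,M_x)=0$.
If $M_x\cong M_{x'}$, then $x=x'$.
\end{prop}

We prove these assertions in order, writing $M=M_x$.

\subsection*{Step 1: the matrix}

We claim that $\varphi$ has the following two properties.

\begin{itemize}
\item[(a)] Its six columns are linearly independent over $\CC$.
\item[(b)] For every non-zero row vector $\xi\in\CC^2$, the entries of $\xi\varphi$ span a $4$-dimensional space of linear forms.
The lines $\ell_\xi=\{\xi\varphi=0\}$ are exactly the lines of the ruling $x$.
\end{itemize}

For (a), suppose that $h_1u_1+h_2u_2+Av=0$ with $u_1,u_2,v\in\CC^2$.
Restricting to $\Pi$, where $\det A$ is not identically zero, gives $v=0$.
Then $u_1=u_2=0$.

For (b), the entries of $\xi\varphi$ span the same space as $h_1$, $h_2$ and the two entries of $\xi A$.
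If the last two were dependent on $\Pi$, row and column operations would produce a zero entry in $A|_\Pi$, and $Q$ would have rank at most $2$.
So $\ell_\xi$ is a line.
It lies on $Q$, and $\ell_{(1,0)}=\ell$, so $[\xi]\mapsto\ell_\xi$ is a morphism $\PP^1\to\rho^{-1}(x)$.
If it were constant, then $c$ and $d$ would lie in the span of $a$ and $b$ on $\Pi$, and again $Q$ would have rank at most $2$.
Hence it is surjective.

Next, $\varphi$ is determined by $x$ up to constant row and column operations, so that $M$ is well defined.
Indeed, changing the basis $h_1,h_2$, or changing the entries of $A$ modulo $h_1,h_2$, is a column operation on $\varphi$.
Row and column operations on $A$ are induced by such operations on $\varphi$.
By (b), row operations on $A$ replace $\ell$ with any other line of the ruling.
For fixed $\ell$, the first row of $A|_\Pi$ is unique up to column operations.
Since $a$ and $b$ are coprime on $\Pi$, the second row is then unique up to scaling and adding a multiple of the first.

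\subsection*{Step 2: the ACM property}

Let $N$ be the cokernel of $\varphi\colon R^{\oplus 6}\to R(1)^{\oplus 2}$, and let $T$ be the coordinate ring of $\Pi$, a polynomial ring in four variables.
The equation of $Y$ restricts on $\Pi$ to a multiple of $\det A$, so it annihilates the cokernel of $A$ over $T$.
That cokernel is therefore $N$, and we have an exact sequence
\begin{equation}\label{eqn:N}
0\lra T^{\oplus 2}\stackrel{A}{\lra}T(1)^{\oplus 2}\lra N\lra 0.
\end{equation}
Thus $N$ has depth $3$.
By the depth lemma \cite[Prop.~1.2.9]{BH}, the image of $\varphi$ has depth at least $4$ and the kernel of $\varphi$ has depth $5$.
So $M$ is an ACM bundle.

\subsection*{Step 3: the Chern character}

By \eqref{eqn:N}, the sheaf $G=\widetilde N$ has rank one on the integral surface $Q$, and
\begin{equation}\label{eqn:G}
\chi(G(m))=(m+2)(m+3),\qquad H^i(Y,G(-3))=0\ \text{ for all }i.
\end{equation}
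We have $[Q]=H^2-P$, $H^3=3l$ and $\td(Y)=1+\frac32H+\frac54H^2+\cdots$.
Write $\ch(G)=(0,0,H^2-P,sl,t)$ with $s,t\in\QQ$.
The Riemann--Roch formula reads
\[
(m+2)(m+3)=m^2+3m+\tfrac52+s\left(m+\tfrac32\right)+t,
\]
so $s=2$ and $t=\frac12$.
Now \eqref{eqn:M} gives
\[
\ch(M)=6-2e^H+\ch(G)=\left(4,-2H,-P,l,\tfrac14\right).
\]
The normal bundle of $P$ in $Y$ has total Chern class $(1+H)^3/(1+3H)$ restricted to $P$, so $P^2=3$.
It follows that $\ch(M^\vee)\ch(M)=(16,0,-8P-4H^2,0,9)$.
Since $\chi(\O_Y)=1$, we get
\[
\chi(M,M)=16-\tfrac54(8+12)+9=0.
\]

\subsection*{Step 4: recovering the ruling}

Let $E\subset\O_Y(1)^{\oplus 2}$ be the image of $\varphi$.
As $G$ is supported in codimension $2$, this inclusion identifies $\O_Y(1)^{\oplus 2}$ with $E^{\vee\vee}$.
In particular $\Hom(E,\O_Y)=0$.
By Serre duality and \eqref{eqn:G}, we also have
\[
\Ext^1(E,\O_Y)\cong\Ext^2(G,\O_Y)\cong H^2(Y,G(-3))^\vee=0.
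\]
Hence $W^\vee\to\Hom(M,\O_Y)$ is an isomorphism.
In other words, the inclusion $M\subset W\otimes\O_Y$ is the canonical map $M\to\Hom(M,\O_Y)^\vee\otimes\O_Y$.
Its cokernel is $E$, and $\varphi$ is the composition $W\otimes\O_Y\to E\to E^{\vee\vee}$.

So $M$ determines $\varphi$ up to constant row and column operations.
By (b) it determines the ruling $x$, and Proposition \ref{prop:bundle} is proved.\qed

\section{Stability and the moduli space}\label{sec:moduli}

It remains to place the bundles $M_x$ in the moduli space.

\begin{prop}\label{prop:stable}
Every $M_x$ is slope stable, and $x\mapsto[M_x]$ defines a morphism $\iota\colon\Sreg\to\MM$.
\end{prop}

Each of the two assertions takes one step.

\subsection*{Step 1: slope stability}

Suppose that $F\subset M_x$ has rank $r\in\{1,2,3\}$ and $\mu(F)\geq\mu(M_x)=-\frac12$.
Write $(\bigwedge^rF)^{\vee\vee}=\O_Y(-k)$, so that $2k\leq r$.
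The inclusion $F\subset W\otimes\O_Y$ gives a non-zero element
\[
\omega\in{\textstyle\bigwedge^r}W\otimes H^0(Y,\O_Y(k)).
\]
On a dense open subset $U\subset Y$, the sheaf $F$ is a subbundle of $W\otimes\O_Y$.
For $y\in U$, its fibre $F_y$ is contained in $\ker\varphi(y)$ and has Pl\"ucker vector $\omega(y)$.
A vector $w$ lying in every $F_y$ satisfies $\varphi w=0$, so (a) gives
\begin{equation}\label{eqn:nocommon}
\bigcap_{y\in U}F_y=0.
\end{equation}
In particular $\omega$ is not constant.
As $2k\leq r\leq 3$, this forces $k=1$ and $r\geq 2$.

Thus $\omega$ is a linear function of the homogeneous coordinates of $\PP^5$.
The Pl\"ucker relations for $\omega$ are quadrics vanishing on $Y$, so they vanish identically.
Every value of $\omega$ is therefore decomposable, including every linear combination of $\omega(y)$ and $\omega(y')$ for $y,y'\in U$.
By Section \ref{subsec:grass}, we get $\dim(F_y\cap F_{y'})\geq r-1$.
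By \eqref{eqn:nocommon} and Lemma \ref{lem:span}, the $F_y$ span a subspace $W'\subset W$ of dimension $r+1\geq 3$.

Let $\psi$ be the restriction of $\varphi$ to $W'$, a $2\times(r+1)$ matrix of linear forms.
For $y\in U$, the matrix $\psi(y)$ kills the hyperplane $F_y\subset W'$, so it has rank at most one.
The $2\times 2$ minors of $\psi$ are then quadrics vanishing on $Y$, and they too vanish identically.
So, if $(\alpha,\beta)^t$ is the first column of $\psi$ and $(\alpha',\beta')^t$ is any other, we have
\[
\alpha\beta'=\beta\alpha'.
\]
If $\alpha$ and $\beta$ were linearly independent, unique factorization would make $(\alpha',\beta')$ a constant multiple of $(\alpha,\beta)$, contrary to (a).
The first column is non-zero by (a), so after a row operation we have $\beta=0$ and $\alpha\neq 0$.
Then $\beta'=0$ in every column.

We have found $\xi\neq 0$ such that $\xi\varphi$ vanishes on $W'$.
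The entries of $\xi\varphi$ then span a space of dimension at most $6-\dim W'\leq 3$, which contradicts (b).
Hence $M_x$ is slope stable, and so also Gieseker stable.

\subsection*{Step 2: the classifying morphism}

The choices made in Section \ref{sec:bundles} can be made regularly in $(p,\ell)$ on a neighbourhood $V$ of any point of the smooth variety $\F$.
Indeed, the linear forms vanishing on $\Pi_p$, and those vanishing on $\ell$, form nested vector bundles on $\F$ of ranks $2$ and $4$.
Take an adapted local frame $h_1,h_2,a,b$, and complete it by $z_1,z_2$ to a frame of all linear forms.
A local equation of the quadrics $Q_p$ is a quadratic form in $a,b,z_1,z_2$ with coefficients in $\O(V)$.
It has no terms in $z_1^2$, $z_1z_2$ or $z_2^2$, so it can be written as $ad-bc$.

This gives the sequence \eqref{eqn:M} on $Y\times V$.
Its last term is flat over $V$, because $V$ is reduced and the Hilbert polynomial \eqref{eqn:G} of the fibres is constant.
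Hence the image and the kernel of $\varphi$ are flat over $V$, and the kernel restricts to $M_{\rho(p,\ell)}$ over each point $(p,\ell)$.
We obtain morphisms $V\to\MM$.
They agree on points of the reduced scheme $\F$, so they glue to a morphism $\F\to\MM$, which is constant on the fibres of $\rho$.
Since $\rho$ is proper and $\rho_*\O_\F=\O_{\Sreg}$, this morphism factors through $\Sreg$.
Proposition \ref{prop:stable} is proved.\qed

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bundle}, the morphism $\iota$ is injective on points, so the closure of its image is an irreducible surface.
Together with Lemma \ref{lem:ext} and $\chi(M_x,M_x)=0$, this gives
\[
2\leq\dim_{[M_x]}\MM\leq\dim\Ext^1(M_x,M_x)\leq 2
\]
for every $x\in\Sreg$.
So $\MM$ is smooth of dimension $2$ at every point of the image.
Hence $\iota$ maps $\Sreg$ into a connected component $\MM^\circ$ of the smooth locus of $\MM$, and $\MM^\circ$ is a smooth irreducible surface.

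In characteristic zero, an injective morphism between smooth irreducible surfaces is birational, and so it is an open immersion by Zariski's Main Theorem.
Thus $\iota$ identifies $\Sreg$ with an irreducible open subscheme of $\MM$ whose points are slope stable ACM bundles.
Its closure in the locus of ACM bundles is an irreducible component of that locus.
\end{proof}

When $S$ is smooth, the image of $\iota$ is also closed, so $S$ is a connected component of $\MM$.

\subsection{Comparison with the original bundles}

We check that $M_x$ is isomorphic to the bundle which \cite{LMS} attaches to the same ruling, so that the latter is slope stable.

A local section of $M_x$ is a triple $(u_1,u_2,v)$ of sections of $\O_Y^{\oplus 2}$ with $h_1u_1+h_2u_2+Av=0$.
Projection to $v$ and the Koszul complex of $h_1,h_2$ give an exact sequence
\begin{equation}\label{eqn:ext}
0\lra\O_Y(-1)^{\oplus 2}\lra M_x\lra K_x\lra 0,
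\end{equation}
where $K_x$ consists of those $v=(v_1,v_2)^t$ for which $Av$ vanishes on $P\cup Q$.
On $P$ this condition says $v=0$, and on $Q$ it says $av_1+bv_2=0$.
As $\I_{P,Y}\cdot\O_Q\cong\O_Q(-1)$, we see that $K_x$ is the kernel of the composition
\[
\I_{P,Y}^{\oplus 2}\lra\O_Q(-1)^{\oplus 2}\xrightarrow{(a,b)}\I_{\ell,Q}.
\]
The bundle of \cite[Sect.~2, Step 4]{LMS} is also an extension of this sheaf by $\O_Y(-1)^{\oplus 2}$.
Both bundles are Gieseker stable of slope $-\frac12$ and ACM, so $\Hom(-,\O_Y(-1))$ and $\Ext^1(-,\O_Y(-1))$ vanish on both.
In each case the two components of the extension class therefore form a basis of $\Ext^1(K_x,\O_Y(-1))$.
The two extensions differ by an automorphism of the first term of \eqref{eqn:ext}, and the bundles are isomorphic.

\end{document}
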